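# Tight Approximations for Unsplittable CVRP: Few Tours, Minor-Free Graphs, and Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Capacitated Vehicle Routing Problem (CVRP) with unsplittable demands is NP-hard to approximate within any factor below $3/2$, even if two tours suffice and all clients lie at one point. We show that $3/2$ is the exact threshold in two broad settings. In arbitrary metrics, we give a polynomial-time $(3/2+\varepsilon)$-approximation when the optimum uses a bounded number of tours. With no restriction on the number of tours, we give a quasi-polynomial-time $(3/2+\varepsilon)$-approximation for planar graphs, graphs excluding any fixed minor, and doubling metrics. Both results allow arbitrary demands written in binary.

## 1 Introduction

In CVRP, clients in a metric space must be served by tours that start and end at a depot. Each tour carries at most one unit of demand, and we minimize the total length. In the *unsplittable* version, a single tour serves the whole demand of a client.

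The problem contains two separate difficulties. One is the Traveling Salesman Problem (TSP), for which the best known ratio $\alpha$ is barely below $3/2$ [KKO]. The other is packing. Put clients of total demand 2 at one point at distance 1 from the depot. The optimum is 4 if the demands can be partitioned evenly, and at least 6 otherwise. Hence any ratio below $3/2$ is NP-hard [GW].

Known algorithms pay for both difficulties. The classical ratio is $\alpha+2$ [AG]. Friggstad, Mousavi, Rahgoshay and Salavatipour [FMRS] lowered it to about $3.194$, and Wang [W] recently obtained $5/2$. We show that when there are few tours, the two losses need not accumulate at all. Let $\mathrm{opt}_k$ be the least cost of a solution with at most $k$ tours.

**Theorem 1.** *Fix $k$ and $\varepsilon>0$. There is a deterministic polynomial-time algorithm for unsplittable CVRP in arbitrary metrics that, whenever $k$ tours suffice, returns a feasible solution with at most $k+1$ tours and cost at most $(3/2+\varepsilon)\,\mathrm{opt}_k$.*

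The example above shows that for $k\ge2$ the ratio cannot be improved and the extra tour cannot be avoided, unless P = NP. Two tours of total demand at most 1 can be merged at no cost, so the theorem covers every instance of bounded total demand.

Our other results allow any number of tours. Below, $n$ is the number of vertices plus the number of clients. Running times omit a factor polynomial in the input length.

**Theorem 2.** *On graphs of treewidth at most $w$, where $w\ge 2$, unsplittable CVRP has a deterministic $(3/2+\varepsilon)$-approximation with running time $n^{w^{O(1/\varepsilon)}\log^2 n}$.*

The exponent is polynomial in $w$, so the theorem can be combined with embeddings of polylogarithmic treewidth.

**Theorem 3.** *Fix $\varepsilon>0$. Unsplittable CVRP has a randomized algorithm with expected ratio $3/2+\varepsilon$ and running time $2^{\operatorname{polylog} n}$ on edge-weighted graphs excluding a fixed minor, and on metrics of bounded doubling dimension.*

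This includes planar graphs and Euclidean space of every fixed dimension. The ratio is optimal unless NP has randomized quasi-polynomial algorithms.

We do not settle the case in which both the metric and the number of tours are arbitrary, and polynomial time in Theorem 3 remains open. The exponent in Theorem 1 is very large.

**The idea.** Algorithms can afford to track loads only approximately, while a tour may have no spare capacity. Where a tour is far from the clients of all other tours, its clients are described by a few balls, so their demand is known exactly. Everywhere else, rounding becomes harmless once the tour gives up one small *packet* of clients at a place where it nearly meets another tour. Each packet is then close to two tours, and we show that all packets can be collected for half the total length.

In arbitrary metrics we must also pay for TSP. Collection costs only half the length of a coarse skeleton of the tours. We approximate the tours with ratio 1 on this skeleton and ratio $3/2$ on the remainder, so the two losses fall on different parts of the optimum.

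### 1.1 Related Work

Blauth, Traub and Vygen [BTV] first improved on the ratio $\alpha+2$. After [FMRS], Zhao and Xiao [ZX] used matroid parity to obtain $2+\ln2+\varepsilon$ for unsplittable demands and 2 for splittable demands. Wang's result builds on theirs.

The closest earlier result is the polynomial-time $(3/2+\varepsilon)$-approximation on trees by Mathieu and Zhou [MZ], who also restore feasibility by moving clients to extra tours. Grandoni, Mathieu and Zhou [GMZ] obtained $2+\varepsilon$ in the Euclidean plane. For unit demands, quasi-polynomial approximation schemes are known for bounded treewidth and doubling metrics [JS] and for minor-free graphs [CLPP]. A PTAS for Euclidean CVRP appeared recently [FGMRS]. By the example above, such schemes cannot extend to arbitrary unsplittable demands.

We borrow two techniques. Section 3 uses recursive dynamic programming over cuts crossed by few edges, as developed for Path TSP by Traub, Vygen and Zenklusen [TVZ]; see also [TV]. We need a version that respects loads and saves half the distance between the endpoints of each path. Section 4 uses the idea of Jayaprakash and Salavatipour [JS] of copying random tours and assigning each copy to one level of a tree decomposition.

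**Organization of the paper.** Section 2 proves the two lemmas shared by both algorithms. Section 3 proves Theorem 1, and Section 4 proves Theorems 2 and 3.

## 2 Preliminaries

**Definition 4 (Unsplittable CVRP).** An instance consists of clients $V$, a depot $r$, a metric $c$ on $V\cup\{r\}$, and demands $d_v\in(0,1]$. Distinct points may be at distance zero. A feasible solution partitions $V$ among tours through $r$, each of total demand at most 1. Its cost is the total length, and $\mathrm{opt}$ is the least cost.

We write $d(S)=\sum_{v\in S}d_v$. A walk may pass a client without serving it, since such visits can be shortcut. We assume that $1/\varepsilon$ is an even integer and prove ratios of $3/2+O(\varepsilon)$, with an absolute constant in the $O(\cdot)$.

**Definition 5 (Small and big clients).** Given $\lambda\in(0,1]$, a client $v$ is *small* if $d_v\le\lambda$, and *big* otherwise.

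Fix a feasible solution, one of its tours $T$, and a number $\delta\ge\lambda\,c(T)$. Scan the small clients of $T$ in order and group them into *legs*. The first client of a leg is its *center*. Start a new leg whenever the next small client would raise the leg's demand above $\lambda$, or lies more than $\delta$ from the center as measured along $T$.

A leg is *private* if no client of another tour is within distance $4\delta$ of its center. Let $\Pi_T$ be the set of all small clients within distance $\delta$ of the center of a private leg. These *private clients* all belong to $T$. The remaining small clients of $T$ are *loose* and form the set $L_T$.

**Lemma 6 (Packet lemma).** *The tour $T$ has fewer than $1/\lambda$ big clients and at most $4/\lambda$ legs. If $L_T\neq\emptyset$, there are a packet $P_T\subseteq L_T$ and a client $u_T$ of another tour, called the contact of $T$, such that:*

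1. *$\frac{\lambda}{4}\,d(L_T)\le d(P_T)\le\lambda$;*
2. *$T$ passes within distance $4\delta$ of $u_T$;*
3. *some closed walk of length at most $10\delta$ visits $u_T$ and all of $P_T$.*

*Proof.* The bound on big clients is immediate. If a leg is ended by the length rule, the stretch of $T$ from its center to the next center is longer than $\delta$. This happens fewer than $1/\lambda$ times. If a leg is ended by the demand rule, it and the next leg have total demand above $\lambda$. This happens fewer than $2/\lambda$ times. So there are at most $4/\lambda$ legs.

Let $P_T$ be the loose clients of the leg with the most loose demand. This gives (1). That leg is not private, because a private leg has no loose clients. So some client $u_T$ of another tour is within $4\delta$ of its center, which gives (2). For (3), walk from $u_T$ to the center, along the leg, and back. ∎

There are at most $n^2$ distinct balls centered at clients. Hence $\Pi_T$ belongs to a family of $n^{O(1/\lambda)}$ sets that can be listed without knowing the solution.

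**Lemma 7 (Collector lemma).** *Let $W_1,\dots,W_k$ be closed walks from $r$. For some indices $i$, let $u_i$ be a point that lies on $W_i$ and on $W_{f(i)}$, where $f(i)\ne i$. In polynomial time one can find a closed walk from $r$ through all the points $u_i$, of length at most $\frac12\sum_i c(W_i)$.*

*Proof.* Mark one occurrence of $u_i$ on each of its two walks, ordering coincident marks arbitrarily. Form a multigraph on the walks, with an edge $\{W_i,W_{f(i)}\}$ for each $u_i$. Every component has at most as many edges as vertices, so it contains at most one cycle.

Suppose a component has an odd cycle. There are no loops, so the cycle has length at least 3. Take an edge $e=\{A,B\}$ of the cycle, with point $u$. Cut $A$ at this mark into two $r$–$u$ walks $A'$ and $A''$, where $A'$ contains the mark of the other cycle edge at $A$. Cut $B$ into $B'$ and $B''$ in the same way. Replace $A$ and $B$ by the closed walks $A'\cup B'$ and $A''\cup B''$.

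The total length is unchanged. Both new walks visit $u$, so let $e$ join them. Every other mark stays with the half that contains it. Contracting $e$ gives the same multigraph before and after this change, so the component is still connected and has exactly one cycle. That cycle consists of the old cycle edges other than $e$, and is therefore even.

After doing this in every component with an odd cycle, the multigraph is bipartite. The walks on either side visit all the points $u_i$. Concatenate the walks on the cheaper side at $r$. ∎

## 3 A Polynomial-Time Algorithm for Few Tours

A *path problem* has the following data:

- a set $U$ of clients with sizes $a_v\ge0$;
- $q$ colors, and for each color a set of allowed clients;
- a list of pairs of points $(s_i,t_i)$, each with a color.

A solution gives an $s_i$–$t_i$ path for every pair. Each client must be an inner stop of exactly one path, and must be allowed for the color of that path. The endpoints are only locations. The *load* of a color is the total size of its clients. We write $\mathrm{span}=\sum_i c(s_i,t_i)$.

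**Proposition 8.** *Fix $p_0$, $q$ and $\theta\in(0,1)$. For a path problem with at most $p_0$ pairs, one can compute in polynomial time a list of solutions with the following property. Let $\mathcal P^*$ be a solution of cost $C^*$ with loads $\mu_j$. Suppose that, for each color $j$, every client within distance $\theta C^*$ of a client of color $j$ in $\mathcal P^*$ is allowed for $j$. Then some listed solution has loads at most $(1+3\theta)\mu_j$ and cost at most*
$$\left(\tfrac32+2\theta\right)C^*-\tfrac12\,\mathrm{span}.$$

We prove this in Section 3.2. For Theorem 1, set $\lambda=\varepsilon/k$ and $\theta=\varepsilon\lambda/12$.

**Algorithm 1.** Try all guesses in step 1, and return the cheapest feasible solution found.

1. For each of at most $k$ vehicles $i$, guess its big clients, its private set $\Pi_i$, and possibly a contact $u_i$ with a ball $B_i$ around it. Also guess a closed walk $W_i$ from $r$ with at most $1/\lambda+k+3$ edges that visits the big clients of $i$. A contact $u_i$ must occur twice in a row on $W_i$, and must also occur on another walk.
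2. Form a path problem on the small clients. Private clients have size 0, and every other client $v$ has size $d_v$. The pairs are the edges of the walks $W_i$. The designated pair $(u_i,u_i)$ has color $i^*$, and the other pairs of $W_i$ have color $i$. Neither color allows clients of $\Pi_j$ for $j\ne i$, and color $i^*$ allows only clients in $B_i$.
3. For each solution listed by Proposition 8, do the following.
   - Give vehicle $i$ its big clients and the paths of colors $i$ and $i^*$.
   - Cut the path of color $i^*$ into $1/\varepsilon$ arcs of equal length. From the arc of largest size, remove all clients of positive size.
   - Serve the removed clients with one extra vehicle. It follows the walk from Lemma 7 and makes a detour at each $u_i$.

For fixed $k$ and $\varepsilon$ there are polynomially many guesses.

### 3.1 Analysis

Take a solution $T_1,T_2,\dots$ attaining $\mathrm{opt}_k$. Apply Lemma 6 to each tour with $\delta=\lambda\,\mathrm{opt}_k$, and index the resulting objects by $i$.

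If $T_i$ has a packet, add to it a detour to $u_i$, and serve $P_i$ by a loop from $u_i$. This adds at most $18\delta$. Let $W_i$ list the following stops of the modified tour in order: the depot, its big clients, the contacts of other tours that lie on it, and the two ends of the loop. Let $B_i$ be the ball of radius $6\delta$ around $u_i$. We analyze this guess.

The modified tours give a solution $\mathcal P^*$ of the path problem, with
$$C^*\le(1+18\varepsilon)\,\mathrm{opt}_k\le10\,\mathrm{opt}_k .$$
In particular $\theta C^*\le\delta$. A client within $\delta$ of a client of $T_i$ cannot lie in $\Pi_j$ for $j\ne i$, by the definition of a private leg. A client within $\delta$ of $P_i$ lies in $B_i$, by Lemma 6(3). So Proposition 8 applies. Consider the solution it provides.

**Feasibility.** In $\mathcal P^*$, color $i$ has load $d(L_i)-d(P_i)$ and color $i^*$ has load $d(P_i)$. Step 3 removes at least an $\varepsilon$ fraction of the load of $i^*$. The size left on vehicle $i$ is therefore at most
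$$(1+3\theta)\bigl(d(L_i)-\varepsilon\,d(P_i)\bigr)\le\left(1+\tfrac{\varepsilon\lambda}{4}\right)\left(1-\tfrac{\varepsilon\lambda}{4}\right)d(L_i)\le d(L_i).$$
This also holds when $L_i=\emptyset$, taking $P_i=\emptyset$. All other clients of vehicle $i$ are big or private clients of $T_i$. Its total demand is thus at most that of $T_i$. The extra vehicle carries at most $k(1+3\theta)\lambda\le2\varepsilon\le1$.

**Cost.** The paths cost $X\le(\frac32+2\theta)C^*-\frac12\mathrm{span}$. Since $\mathrm{span}=\sum_i c(W_i)$, the walk from Lemma 7 costs at most $\frac12\mathrm{span}$. The detour at $u_i$ costs at most $12\delta$ plus the length of the chosen arc. The total is at most
$$X+\tfrac12\mathrm{span}+12k\delta+\varepsilon X\le\left(\tfrac32+O(\varepsilon)\right)\mathrm{opt}_k .$$
This proves Theorem 1.

### 3.2 Proof of Proposition 8

**Rounding sizes.** For each color, guess a unit $g_j\in[\theta\mu_j/(2n),\,\theta\mu_j/n]$. Polynomially many guesses suffice, since $\mu_j$ is zero or lies in $[a_v,na_v]$ for some $v$. Put $\hat a_j(v)=\lceil a_v/g_j\rceil$. If $g_j=0$, read this as 0 when $a_v=0$ and as $\infty$ otherwise.

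Let $b^*_j$ be the sum of $\hat a_j$ over the clients of color $j$ in $\mathcal P^*$. Then $b_j^*\le3n/\theta$ and $g_jb^*_j\le(1+\theta)\mu_j$. We guess $b^*$ as well.

**The recursion.** Define
$$M=q+\frac{2q^2}{\theta},\qquad \gamma=\frac{\theta}{9+2M+2q},\qquad \psi(p)=\theta\exp\left(\int_{p_0}^{p}\frac{\gamma\,dx}{4x\log_2(8x/\gamma)}\right).$$
The integral diverges, so there is a constant $p_{\max}\ge p_0$ with $\psi(p_{\max})\ge5q$.

We describe a procedure that receives a subset of $U$, an integer $p\ge p_0$, at most $p$ colored pairs, and an integer budget vector $0\le b\le b^*$. It generates candidate solutions and returns the cheapest valid one whose loads are at most $(1+\theta)g_jb_j$, if there is one.

**Claim 9.** *Suppose the input has a solution $\mathcal P$ of cost $C\le C^*$ that gives every client its color in $\mathcal P^*$, and whose $\hat a_j$-load in each color $j$ is at most $b_j$. Then the procedure returns a solution of cost at most*
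$$\left(\tfrac32+\theta+\psi(p)\right)C-\tfrac12\,\mathrm{span},\tag{1}$$
*where span refers to the input pairs.*

Taking $p=p_0$ and $b=b^*$ gives the proposition. We prove the claim by downward induction on $p$, describing the candidates as we go. If $p\ge p_{\max}$, the procedure generates the candidates of Case 1. Otherwise it generates those of both Cases 2 and 3.

Let $\Delta$ be the largest distance from a start $s_i$ to a stop of its own path in $\mathcal P$, including $t_i$.

**Case 1: $p\ge p_{\max}$.** Compute a cheapest forest $F$ joining every client to some start. It costs at most $C$. Group the pairs by the components of $F\cup\mathcal P$, and guess this grouping. The forest then determines the group of every client. Doubling a minimum spanning tree in each group gives tours of total length at most $4C$.

Assign each client to an allowed color that has a pair in its group, subject to the integer budgets. Such an assignment exists, namely that of $\mathcal P$, and dynamic programming over budget vectors finds one.

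In each group, let one pair of each color traverse the group's tour before going to its endpoint. All other pairs go directly. The cost is at most $4qC+\mathrm{span}\le5qC$. This is at most (1), because $\mathrm{span}\le C$.

**Case 2: $p<p_{\max}$ and $\Delta\le\gamma C/p$.** Guess $\Delta$. Link two pairs if their starts are within $2\Delta$, and call the components *groups*. Every client is within $\Delta$ of some start, and all such starts are in one group. So the clients of each group are known.

Consider a group with $p'$ pairs whose paths cost $C'$. Its points have diameter at most $2p'\Delta\le\theta C^*$. Hence every color that serves one of its clients in $\mathcal P$ allows all of them.

Closing the paths and doubling a spanning tree of the links shows that these clients have a tour of length at most $C'+5p'\Delta$. Order them by the Christofides–Serdyukov algorithm, at cost at most $\frac32(C'+5p'\Delta)$.

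Let $\ell_1\ge\ell_2\ge\cdots$ be the loads of the serving colors within the group. We recolor the clients as follows.

- Clients of size greater than $\theta\ell_1/q$ keep their colors. There are at most $q^2/\theta$ of them.
- Scan the other clients in tour order. For $j=2,3,\dots$ in turn, give color $j$ the longest next stretch that keeps its load at most $\ell_j$.
- Give the rest to color 1.

If anything is left for the last step, each color $j\ge2$ is within $\theta\ell_1/q$ of $\ell_j$. In either event, color 1 has load at most $(1+\theta)\ell_1$. The coloring has at most $M$ monochromatic intervals, so we can enumerate such colorings for all groups.

For each color, let one of its pairs in the group visit all of its intervals. This takes at most $M+q$ connections in the group, each of length at most $2p'\Delta$. The other pairs go directly, at cost at most $\Delta$ each. Summing over the groups and using $\mathrm{span}\le p\Delta$ gives
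$$\text{cost}+\tfrac12\mathrm{span}\le\tfrac32C+(9+2M+2q)\,p\Delta\le\left(\tfrac32+\theta\right)C .$$

**Case 3: $p<p_{\max}$ and $\Delta>\gamma C/p$.** Let $s$ be a start at which $\Delta$ is attained. The balls around $s$ form a chain of *cuts*. Let $N(x)$ be the number of edges of $\mathcal P$ that cross the cut of radius $x$. Then $N(x)\ge1$ on $[0,\Delta)$, and $\int N(x)\,dx\le C$ by the triangle inequality. So $N(x)\le2p/\gamma$ on at least half of $[0,\Delta)$.

It follows that, for some power of two $m\le4p/\gamma$, the radii with $m/2<N(x)\le m$ have measure at least $\Delta/(2\log_2(8p/\gamma))$. Select the cuts at these radii, and delete every edge of $\mathcal P$ that crosses a selected cut. An edge is at least as long as the measure of the radii whose cuts it crosses. The deleted edges therefore have total cost
$$G\ge\beta C,\qquad\text{where }\beta=\frac{\gamma m}{4p\log_2(8p/\gamma)} .$$

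The selected cuts divide the points into *slabs*. What remains of $\mathcal P$ in a slab is a set of colored paths, some possibly single points. They have at most $2p+2m$ ends, so there are at most $p+m$ of them.

We search over such decompositions by dynamic programming. Guess $s$, $m$, and the number $n_i$ of deleted edges on each path $i$. A state consists of a cut, at most $m$ directed edges crossing it, and the budget used so far. Each edge carries a tag $(i,\ell)$ with $1\le\ell\le n_i$, meaning that it is the $\ell$-th deleted edge of path $i$. A transition moves to a larger cut and a budget that is no smaller. Its two states must agree on the edges that cross both cuts.

In the slab between the two cuts, define arrivals and departures as follows.

- A start $s_i$ is an arrival with tag $(i,0)$. The head of edge $(i,\ell)$ is an arrival with tag $(i,\ell)$.
- The tail of edge $(i,\ell)$ is a departure with tag $(i,\ell-1)$. An end $t_i$ is a departure with tag $(i,n_i)$.

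We require each tag present in the slab to have exactly one arrival and one departure. These form a pair with the color of path $i$. We call the procedure on these pairs and the clients of the slab, with parameter $p+m$ and the difference of the two budgets. The transition costs the returned value plus the lengths of the edges that appear for the first time.

Consider any sequence of transitions from the empty cut to the full one. The tag $(i,0)$ has exactly one arrival overall, and by induction so does every tag $(i,\ell)$. The pieces therefore concatenate into one $s_i$–$t_i$ path for each $i$. The load bounds add up over the slabs.

One such sequence comes from $\mathcal P$. By the triangle inequality, the spans of its slabs sum to at least $\mathrm{span}-G$. By induction, its cost is at most
$$G+\left(\tfrac32+\theta+\psi(p+m)\right)(C-G)-\tfrac12(\mathrm{span}-G)\le\left(\tfrac32+\theta+(1-\beta)\psi(p+m)\right)C-\tfrac12\mathrm{span}.$$
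The integrand defining $\psi$ is decreasing, so $\psi(p+m)\le e^{\beta}\psi(p)$. Since $(1-\beta)e^\beta\le1$, we obtain (1).

Finally, the recursion has depth at most $p_{\max}$, and the parameter $p$ never exceeds $(1+4/\gamma)p_{\max}$. Each call does polynomial work and makes polynomially many calls. ∎

## 4 A Quasi-Polynomial Algorithm for Any Number of Tours

In this section $\lambda=\varepsilon$, and $c$ is the shortest-path metric of a graph of treewidth at most $w$. Several clients may share a vertex.

In time $2^{O(w)}n^{O(1)}$ one can compute a binary tree decomposition of width $O(w)$ and depth $O(\log n)$ [K, BH]. By attaching balanced trees of copies of bags, give each client its own leaf, whose bag contains its vertex. Add $r$ to every bag, add a root with bag $\{r\}$, and discard subtrees without client leaves.

We obtain a tree $\mathcal D$ of depth $h=O(\log n)$ in which every node has at most two children. Let $X_y$ be the bag of node $y$, and let $V_y$ be the set of clients below $y$. From now on, $w\ge2$ denotes a bound on the bag size. We regard the depot as located at the root.

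**Definition 10 (Plans).** A *plan* places at most $2n$ *items* at each node $y$. An item has a *shape*, which is a multiset of at most $w$ ordered pairs from $X_y$, and a nonnegative *label*. The following must hold.

- Each item at a non-root node is assigned to an item at the parent. Each of its pairs is placed in an ordered list belonging to one pair of that parent item. The lists of an item hold at most $2w$ pairs in total.
- The label of an item is at least the sum of the labels of the items assigned to it.
- At the leaf of client $v$, some item has shape $\{(v,v)\}$ and label at least $d_v$. One such item serves $v$.
- Every root item has shape $\{(r,r)\}$ and label at most 1.

A pair $(a,b)$ with list $(a_1,b_1),\dots,(a_t,b_t)$ costs $c(a,a_1)+c(b_1,a_2)+\dots+c(b_t,b)$. With an empty list it costs $c(a,b)$. The cost of the plan is the sum over all pairs.

Expanding the lists turns each root item into a closed walk from $r$ that serves demand at most 1. So a plan gives a feasible solution of no greater cost.

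Let $\mathcal E$ be the family of sets that consist of fewer than $1/\varepsilon$ big clients together with the small clients of at most $4/\varepsilon$ balls. Put $\sigma=\varepsilon/(8(h+1))$. Let $\Lambda$ contain 1 and all numbers $d(E\cap V_y)+x$, where $E\in\mathcal E$, $y$ is a node, and $x$ is either zero or an integer power of $1+\sigma$ in some interval $[d_v,2nd_v]$. Then $0\in\Lambda$ and $|\Lambda|=n^{O(1/\varepsilon)}$.

The *profile* of a node is the multiset of the (shape, label) combinations of its items. A plan is *simple* if all labels lie in $\Lambda$ and every profile has at most
$$K=O\bigl(w(w^2+1)^{5/\varepsilon}\varepsilon^{-1}\log^2n\bigr)$$
distinct elements.

**Algorithm 2.**

1. Process $\mathcal D$ bottom-up. For each node and each profile permitted in a simple plan, compute the least cost of the part of a plan in its subtree.
2. Return the solution given by a cheapest simple plan.

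At a leaf the value is immediate. To combine given profiles of a node and its children, process the node's items one at a time. Remember how many child items of each of the at most $2K$ kinds remain unassigned. This takes $n^{O(K)}$ states and $(Kw)^{O(w)}$ choices per item. There are at most $(w^{O(w)}|\Lambda|\,n)^{K}$ profiles, so the running time is $n^{w^{O(1/\varepsilon)}\log^2n}$.

### 4.1 Analysis

It remains to show that some simple plan costs at most $(\frac32+O(\varepsilon))\,\mathrm{opt}$.

For consecutive stops $u,v$ of a tour, fix a shortest $u$–$v$ path in the graph. It meets every bag on the path of $\mathcal D$ between the nodes of $u$ and $v$. Define its *portal* to be $u$ at the first of these nodes, $v$ at the last, and its first vertex in the bag at every other node. The portals occur in order along the shortest path, because any prefix that reaches a bag meets all earlier bags.

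A *run* of a tour at $y$ is a maximal sequence of consecutive clients in $V_y$. It has an entry portal and an exit portal in $X_y$.

**Lemma 11.** *There is a solution of cost at most $(\frac32+O(\varepsilon))\,\mathrm{opt}$ in which each tour $T$ has a set $E_T\in\mathcal E$ of its own clients such that:*

1. *$d(E_T)+(1+\frac\varepsilon4)\,d(T\setminus E_T)\le1$;*
2. *every tour has at most $w$ runs at each node;*
3. *at each node, all but at most $w$ tours $T$ have at most $5/\varepsilon$ runs that meet $E_T$.*

*Proof.* Start from an optimal solution. Order each tour to minimize its cost and, subject to that, the sum of the distances in $\mathcal D$ between consecutive stops.

This order satisfies (2). The root has a single run. If another node $y$ had more than $w$ runs, two edges $(u,v)$ and $(u',v')$ entering $V_y$ would share a portal. Replace them by $(u,u')$ and $(v,v')$, reversing the part in between. The cost does not increase, as both new edges can go through the portal. The distance in $\mathcal D$ strictly decreases, as both old edges crossed the tree edge above $y$. This is a contradiction.

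Apply Lemma 6 to each tour with $\delta_T=\varepsilon\,c(T)$. Delete the packet from $T$, and let $E_T$ consist of its big and private clients. At most a $1-\varepsilon/4$ fraction of the loose demand remains, which gives (1). Deleting clients preserves (2).

To serve the packets, apply Lemma 7 to the original tours, each extended by a detour of length at most $8\delta_T$ to its contact. At each contact, add the loop through its packet. The resulting walk costs at most $(\frac12+14\varepsilon)\,\mathrm{opt}$.

Return to the depot before every $\frac1{2\varepsilon}$-th packet. A return at $u_T$ costs at most $c(T)+8\delta_T\le5c(T)$, so the best offset adds at most $10\varepsilon\,\mathrm{opt}$. The new tours have demand at most $1/2$. Give them $E_T=\emptyset$ and reorder them as above. They then satisfy (1) and (2).

For (3), suppose more than $5/\varepsilon$ runs of $T$ at $y$ meet $E_T$. By the counts in Lemma 6, two of these runs contain private clients $v,v'$ of the same leg. The part of $T$ from $v$ to $v'$ has length at most $\delta_T$ and passes an exit portal in $X_y$. This portal is within $2\delta_T$ of the center $z$ of a private leg of $T$.

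Suppose another such tour $T'$ yields the same portal, with center $z'$, and assume $\delta_{T'}\le\delta_T$. Then $c(z,z')\le4\delta_T$, which contradicts the privacy of the leg of $z$. So there are at most $|X_y|\le w$ such tours. ∎

**Lemma 12.** *The solution of Lemma 11 is represented by a plan of the same cost with labels in $\Lambda$. At each node, this plan has at most $n$ items, at most $w$ items per tour, and at most $(w^2+1)^{5/\varepsilon}+w$ distinct shapes.*

*Proof.* At node $y$, let all runs of $T$ that meet $E_T$ form a single item. Let each other run form an item by itself. The shape of an item lists the entry and exit portals of its runs.

Every run at a non-leaf node is a concatenation of runs at the children, which defines its list. All runs of a child item lie in one parent item. Since portals occur in order along shortest paths, the plan has the cost of the solution. The counts follow from Lemma 11(2) and (3).

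Consider an item of $T$ at a node $y$ of depth $j$. Let $e$ be its demand inside $E_T$, so that $e$ is $0$ or $d(E_T\cap V_y)$. Let $x$ be the rest of its demand, and let $\bar x$ be $x$ rounded up to a power of $1+\sigma$, with $\bar 0=0$. Give the item the label
$$e+(1+\sigma)^{h-j}\,\bar x .$$
Since $x\le\bar x\le(1+\sigma)x$, this label is at least the sum of the labels assigned to the item, and at least its demand. Since $(1+\sigma)^{h+1}\le1+\varepsilon/4$, the label lies in $\Lambda$. By Lemma 11(1), it is at most 1 at the root. ∎

**Lemma 13.** *The plan of Lemma 12 can be made simple while increasing its cost by a factor of at most $1+2\varepsilon$.*

*Proof.* Copy each tour independently with probability $\varepsilon$, and give each copy a uniformly random *level* in $\{1,\dots,h\}$. A copy of level $j$ repeats the tour's items at depths $0,\dots,j$, with the same shapes and labels. It serves no clients. Its items at depth $j$ have empty lists and are called *spare*.

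A copy costs at most as much as its tour. So with probability at least $1/2$, the copies add at most a $2\varepsilon$ fraction to the cost.

Fix a non-root node and a shape. Rank its original items by label, $\ell_1\ge\ell_2\ge\cdots$, and give each copied item the rank of its original. Put $\kappa=\varepsilon/h$. The number of spare items of rank at most $i$ has mean $\kappa i$. It is a sum of independent variables in $[0,w]$, one for each tour. By the Chernoff bound, it is below $\kappa i/2$ with probability at most $\exp(-\kappa i/(8w))$.

Set $i_0=(8w/\kappa)\ln(4n(h+1))$. The whole plan has at most $n(h+1)$ original items. By a union bound, we can fix copies that satisfy the cost bound and, for every non-root node, every shape and every rank $i\ge i_0$,
$$\#\{\text{spare items of rank at most } i\}\ge\kappa i/2 .\tag{2}$$

Each item occupies a *place* in its parent item. Define the size of that place to be the item's current label. Items of equal shape can be permuted among their places without changing the cost. We will relabel them so that each fits into a place whose size is at least its new label.

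Define ranks $i_1=1$ and
$$i_{t+1}=\begin{cases}i_t+1&\text{if } i_t<i_0,\\ i_t+1+\lfloor\kappa i_t/4\rfloor&\text{otherwise.}\end{cases}$$
Give spare items the label 0. Raise the label of every other item with rank in $[i_t,i_{t+1})$ to $\ell_{i_t}$. Such an item fits into any place of rank at most $i_t$.

There are at most $2(i_{t+1}-i_t-1)$ items of rank strictly between $i_t$ and $i_{t+1}$. This number is zero if $i_t<i_0$. Otherwise, by (2), it is at most the number of spare items of rank at most $i_t$. So for each $t$, the non-spare items of rank below $i_{t+1}$ are no more numerous than the places of rank at most $i_t$. The sets of admissible places are nested, so all non-spare items can be placed. The spare items take the remaining places.

Do this for every non-root node and every shape, and set all root labels to 1. The items now assigned to a non-spare item have total label at most the total size of its places. That is at most its old label, and hence at most its new one. Nothing is assigned to a spare item. So we still have a plan.

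Each shape now has at most $i_0+O(\kappa^{-1}\log n)=O(w\varepsilon^{-1}\log^2n)$ labels, all in $\Lambda$. With the bound on shapes from Lemma 12, the plan is simple. ∎

Lemmas 11–13 prove Theorem 2.

### 4.2 Minor-Free Graphs and Doubling Metrics

We use the following embeddings. The aspect ratio of a metric is its largest distance divided by its smallest nonzero distance.

**Theorem 14 ([CLPP] for minor-free graphs, [T] for doubling metrics).** *Fix $\varepsilon>0$. Let $c$ be the metric of an $n$-vertex edge-weighted graph excluding a fixed minor, or an $n$-point metric of fixed doubling dimension, with aspect ratio $\Phi$. In randomized polynomial time one can embed it into a weighted graph $H$ of treewidth $(\log n+\log\Phi)^{O(1)}$ such that, for all $u,v$, we have $c_H(u,v)\ge c(u,v)$ and $\mathbb E[c_H(u,v)]\le(1+\varepsilon)\,c(u,v)$.*

*Proof of Theorem 3.* Let $\rho$ be the largest distance from the depot to a client. We may assume $\rho>0$, and we have $\mathrm{opt}\ge2\rho$.

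We first make the aspect ratio polynomial. In a graph, delete the edges longer than $2\rho$, keep the component of $r$, and raise all edge lengths to at least $\varepsilon\rho/n^2$. In a doubling metric, move each client to the nearest point of an $(\varepsilon\rho/n)$-net of $V\cup\{r\}$ that contains $r$. In both cases the cost of every solution changes by at most $2\varepsilon\rho\le\varepsilon\,\mathrm{opt}$.

Now apply Theorem 14 and run Algorithm 2 on $H$. The treewidth is polylogarithmic, so the running time is quasi-polynomial. The expected optimum in $H$ is at most $(1+O(\varepsilon))\,\mathrm{opt}$, and mapping a solution back from $H$ does not increase its cost. ∎
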